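\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\rest}{{\restriction}}
\newcommand{\val}{{\rm val}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\Cut}{{\rm Cut}}
\newcommand{\gc}{{\mathfrak c}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\gt}{{\mathfrak t}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}

\begin{document}

\title{Large separable pseudoradial spaces in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
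We prove in ZFC that some regular separable pseudoradial space $X$ satisfies
\[|X|>2^{\aleph_0}.\]
This answers a question of Dow and Juh\'asz. The space can be a
zero--dimensional $\sigma$--compact topological group. The result follows
from a criterion: a compact space embeds into a regular separable
pseudoradial space exactly when it is pseudoradial and has weight at most
$2^{\aleph_0}$.
\end{abstract}

\maketitle

\section{Introduction}
A space is {\em pseudoradial\/} when convergent well ordered sequences, of
arbitrary length, determine its closed sets. If sequences of length $\omega$
are enough then the space is sequential, and a separable sequential
Hausdorff space has at most $\gc=2^{\aleph_0}$ points. For an arbitrary
separable Hausdorff space the bound is $2^{\gc}$. Dow and Juh\'asz \cite{DJ}
studied where the separable pseudoradial (for short: SP) spaces lie between
these bounds. They found a zero--dimensional SP space with more than $\gc$
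points under the assumption $\gc\leq\aleph_2$, and they left open their main
question:
\begin{quote}
is there, in ZFC, a regular (or at least a Hausdorff) SP space of
cardinality greater than $\gc$?
\end{quote}

Corollary \ref{main} gives a positive answer. With no assumption beyond ZFC,
there is a zero--dimensional $\sigma$--compact SP topological group $X$ with
\[|X|>\gc.\]
There is also an example with a countable dense set of isolated points, so
the hypothesis $\gc\leq\aleph_2$ can be dropped from the theorem of Dow and
Juh\'asz. Both examples come from Theorem \ref{criterion}, which describes
the compact subspaces of regular SP spaces. We show in addition that a
Hausdorff SP space can have the largest possible size $2^{\gc}$ (Proposition
\ref{hausdorff}), and that a compact one can have at least $2^{\gt}$ points
(Theorem \ref{compact}). Whether ZFC gives a {\em regular\/} example of size
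exactly $2^{\gc}$ is not decided here.

The construction loosely resembles Shelah's analysis of $\gp<\gt$ in \cite{Sh}. There
a transfinite construction which gets stuck on subsets of $\omega$ is carried
out on finite blocks instead. Blocks can be enlarged at each successor step,
and a cut is read off from the outcome. We too pass from natural numbers to
finite blocks and enlarge them one step at a time, in order to reach all the
cuts of a linear order of size $\gc$. In \cite{Sh} the limit steps use
assumptions on $\gp$ and $\gt$. Here they are limits of well ordered
sequences inside one compact set, and so they need no assumption.
\medskip

\noindent{\bf Notation}\qquad Topological terms and textbook facts are as in
Engelking \cite{En}. {\em All spaces are Hausdorff.}
\begin{enumerate}
\item The letters $\alpha,\beta,\delta,\xi,i$ stand for ordinals,
  $\kappa,\lambda$ for cardinals, and $j,k,m,n$ for natural numbers.
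  Ordinals carry the order topology.
\item A {\em sequence\/} $\langle x_i:i<\delta\rangle$ may have any limit
  ordinal $\delta$ as its length. It {\em converges\/} to $x$ if each
  neighbourhood of $x$ contains $x_i$ for all large enough $i$, and $x$ is
  its {\em cluster point\/} if each neighbourhood of $x$ contains $x_i$ for
  cofinally many $i$. In a compact space, a sequence with only one cluster
  point converges to that point.
\item $\overline{A}$ is the closure of $A$, and $\pi_S,\pi_Y$ are the
  projections of $S\times Y$. A space is {\em scattered\/} if each of its
  nonempty subspaces has an isolated point.
\item For subsets $A,B$ of an abelian group, $A\pm B=\{a\pm b:a\in A,\ b\in
  B\}$.
\item For $a,b\subseteq\omega$, $a\subseteq^* b$ means that $a\setminus b$
  is finite. A {\em pseudo--intersection\/} of a family is an infinite set
  $a$ with $a\subseteq^* b$ for all its members $b$. The tower number $\gt$
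  is the least length of a $\subseteq^*$--decreasing sequence of infinite
  sets without a pseudo--intersection. It is regular and uncountable.
\end{enumerate}

\section{A criterion}
This section leads to Theorem \ref{criterion}: the two obvious necessary
conditions for a compact space to lie in a regular SP space are also
sufficient. We first prepare a supply of pseudoradial spaces, and then use
blocks to make them separable.

\begin{definition}
\label{pseudo}
\begin{enumerate}
\item A subset $A$ of a space $X$ is {\em radially closed\/} if it contains
  the limit of every convergent sequence of its points.
\item $X$ is {\em pseudoradial\/} if all its radially closed subsets are
  closed.
\end{enumerate}
\end{definition}

\begin{observation}
\label{easy}
The following spaces are pseudoradial:
\begin{enumerate}
\item closed subspaces of pseudoradial spaces,
\item unions of finitely many closed pseudoradial subspaces,
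\item continuous images of compact pseudoradial spaces.
\end{enumerate}
\end{observation}

\begin{proof}
(1) and (2) are immediate. For (3), the preimage of a radially closed set is
radially closed, hence compact.
\end{proof}

The next lemma is of a known type; compare the product theorems of Frol\'{\i}k
and Tironi \cite{FT} and of Bella and Gerlits \cite{BG}. We prove the form
that we need.

\begin{lemma}
\label{product}
Assume that
\begin{enumerate}
\item[(i)] $Y$ is compact and pseudoradial,
\item[(ii)] $S$ is compact, and it is scattered, metrizable, or a linearly
  ordered space.
\end{enumerate}
Then $S\times Y$ is pseudoradial.
\end{lemma}

\begin{proof}
We proceed in three steps.
\begin{enumerate}
\item[$(\boxdot)_1$] A compact scattered space $S$ is pseudoradial.
\end{enumerate}
[Why? Suppose $A\subseteq S$ is radially closed and not closed. Take an
isolated point $s$ of $\overline{A}\setminus A$ and a closed neighbourhood
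$U$ of $s$ containing no other point of $\overline{A}\setminus A$. Then
$F=U\cap\overline{A}$ is compact, $F\setminus\{s\}\subseteq A$, and $s$ is
not isolated in $F$. Let $\{U_\alpha:\alpha<\kappa\}$ be a family of closed
neighbourhoods of $s$ in $F$ with intersection $\{s\}$ and with $\kappa$
minimal. Then $\kappa$ is infinite, and by minimality we can pick
$s_\alpha\in\bigcap_{\beta\leq\alpha}U_\beta\setminus\{s\}$ for
$\alpha<\kappa$. By compactness each neighbourhood of $s$ contains the
intersection of finitely many $U_\beta$. So $\langle s_\alpha:\alpha<\kappa
\rangle$ converges to $s$, and $s\in A$, a contradiction.]

\begin{enumerate}
\item[$(\boxdot)_2$] The lemma holds for scattered $S$.
\end{enumerate}
[Why? Suppose $A\subseteq S\times Y$ is radially closed and not closed. Let
$s$ be an isolated point of $B=\pi_S[\overline{A}\setminus A]$, and fix $y$
with $(s,y)\in\overline{A}\setminus A$. The set $A^y=\{s':(s',y)\in A\}$ is
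radially closed, hence closed by $(\boxdot)_1$, and it omits $s$. Choose a
closed neighbourhood $U$ of $s$ with $U\cap B=\{s\}$ and $U\cap
A^y=\emptyset$, and put $T=\pi_Y[A\cap(U\times Y)]$. Then
$y\in\overline{T}\setminus T$. By (i), some sequence $\langle
y_i:i<\delta\rangle$ from $T$ converges to a point $y'\notin T$. Pick
$s_i\in U$ with $(s_i,y_i)\in A$. If $s'$ is a cluster point of $\langle
s_i:i<\delta\rangle$, then $s'\in U$ and $(s',y')\in\overline{A}$, while
$(s',y')\notin A$ because $y'\notin T$. Thus $s'\in U\cap B$, that is,
$s'=s$. It follows that $\langle(s_i,y_i):i<\delta\rangle$ converges to
$(s,y')$. So $(s,y')\in A$ and $y'\in T$, a contradiction.]

\begin{enumerate}
\item[$(\boxdot)_3$] If $S$ is compact and metrizable or linearly ordered,
  $B\subseteq S$ and $s\in\overline{B}\setminus B$, then
  $s\in\overline{B\cap F}$ for some compact scattered $F\subseteq S$.
\end{enumerate}
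[Why? In the metrizable case take an $\omega$--sequence from $B$ converging
to $s$, together with $s$. In the ordered case we may assume, by symmetry,
that $s$ is in the closure of $\{b\in B:b<s\}$. Let $W$ be a well ordered
cofinal subset of this set and let $F=\overline{W}$, so that
$s\in\overline{B\cap F}$. Each $z\in F$ is the supremum of $\{w\in W:w\leq
z\}$, since the points of $W$ above $z$, if there are any, have a least
member. Hence an infinite decreasing sequence in $F$ would yield one in
$W$. So $F$ is well ordered, and therefore scattered.]
\medskip

Now let $S$ be as in $(\boxdot)_3$, let $A\subseteq S\times Y$ be radially
closed, and suppose that $(s,y)\in\overline{A}\setminus A$. The set
$\{y':(s,y')\in A\}$ is closed by (i), so it misses a closed neighbourhood
$V$ of $y$. For $B=\pi_S[A\cap(S\times V)]$ we get
$s\in\overline{B}\setminus B$. Take $F$ from $(\boxdot)_3$. By
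$(\boxdot)_2$ the radially closed set $A\cap(F\times V)$ is compact, and
then so is its projection $B\cap F$. Hence $s\in B$, a contradiction.
\end{proof}

\begin{definition}
\label{limit}
Let $C_0\subseteq C_1\subseteq\ldots$ be compact subsets of a space $Z$. By
$\varinjlim C_n$ we denote the set $\bigcup_{n<\omega}C_n$ with the topology
in which a set $A$ is closed if and only if $A\cap C_n$ is closed in $C_n$
for every $n$.
\end{definition}

This topology refines the one inherited from $Z$, so it is Hausdorff. Each
$C_n$ keeps its own topology, and a map defined on $\varinjlim C_n$ is
continuous as soon as its restrictions to the sets $C_n$ are. Such spaces are
called $k_\omega$--spaces. The following facts about them are standard (see
\cite{FrTh}), and their use for groups goes back to Graev \cite{Gr}.

\begin{lemma}
\label{komega}
Let $X=\varinjlim C_n$.
\begin{enumerate}
\item $X$ is $\sigma$--compact and normal. If every $C_n$ is
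  zero--dimensional, then so is $X$.
\item If every $C_n$ is pseudoradial, then so is $X$.
\item $X\times X=\varinjlim (C_n\times C_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\quad Let $A,B\subseteq X$ be disjoint and closed. By the Tietze theorem
we can choose, inductively, continuous maps $f_n:C_n\longrightarrow[0,1]$,
each extending the previous one, with $f_n=0$ on $A\cap C_n$ and $f_n=1$ on
$B\cap C_n$. Their union is continuous on $X$ and separates $A$ from $B$. If
the $C_n$ are zero--dimensional, the maps can be chosen with values in
$\{0,1\}$.
\smallskip

\noindent(2)\quad If $A$ is radially closed in $X$, then each $A\cap C_n$ is
radially closed in $C_n$.
\smallskip

\noindent(3)\quad Open subsets of $X\times X$ are clearly open in
$\varinjlim(C_n\times C_n)$. Conversely, let $W$ be open in the latter space
and let $(x,y)\in W\cap(C_m\times C_m)$. Using compactness, choose by
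induction on $n\geq m$ sets $U_n\ni x$ and $V_n\ni y$, open in $C_n$, so that
\[\overline{U_n}\times\overline{V_n}\subseteq W,\qquad
\overline{U_n}\subseteq U_{n+1},\qquad\overline{V_n}\subseteq V_{n+1}.\]
Then $\bigcup_n U_n$ and $\bigcup_n V_n$ are open in $X$, and their product
lies in $W$.
\end{proof}

We now introduce the blocks. For the rest of the paper, fix infinite sets
$a_\alpha\subseteq\omega$ (for $\alpha<\gc$) such that $a_\alpha\cap a_\beta$
is finite whenever $\alpha\neq\beta$.

\begin{definition}
\label{blocks}
Let $R$ be one of the compact groups $\bbZ/2\bbZ$ and $\bbR/\bbZ$, and let
$Q$ be a countable dense subgroup of $R$.
\begin{enumerate}
\item For $m<\omega$ and $\alpha<\gc$, let $d_m,e_\alpha\in\{0,1\}^{\gc}$ be
  the characteristic functions of $\{\beta<\gc:m\in a_\beta\}$ and of
  $\{\alpha\}$, respectively. Let $\Psi$ be the closure of
  $\{d_m:m<\omega\}$ in $\{0,1\}^{\gc}$.
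\item For $r\in R$ and $d\in\{0,1\}^{\gc}$, the point $r\cdot d\in R^{\gc}$
  equals $r$ where $d$ is $1$, and equals $0$ elsewhere. Put
  \[E=\{r\cdot d:r\in R,\ d\in\Psi\},\qquad E_0=\{0\},\qquad E_{n+1}=E_n+E.\]
\item A {\em block\/} is a function $\eta:\omega\longrightarrow Q$ with finite
  support. Its {\em value\/} is $\val(\eta)=\sum_m\eta(m)\cdot d_m$. The
  values of blocks form a countable subgroup $D$ of $R^{\gc}$.
\item For $x\in R^{\gc}$ and $\alpha\leq\gc$, the point $x^{[\alpha]}\in
  R^{\gc}$ agrees with $x$ on the coordinates below $\alpha$ and is $0$ on
  the others.
\end{enumerate}
\end{definition}

The space $\Psi$ is essentially the one-point compactification of the
Mr\'owka--Isbell space of the family $\{a_\alpha:\alpha<\gc\}$.

\begin{observation}
\label{psi}
\begin{enumerate}
\item The sequence $\langle d_m:m\in a_\alpha\rangle$ converges to
  $e_\alpha$. The space $\Psi$ is compact and scattered.
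\item $0\in E=-E$, and $E_n$ is a continuous image of $(R\times\Psi)^n$.
  Moreover $D\subseteq\bigcup_n E_n$, and $D\cap E_n$ is dense in $E_n$.
\item The map $(x,\alpha)\mapsto x^{[\alpha]}$ from $R^{\gc}\times(\gc+1)$
  to $R^{\gc}$ is continuous.
\end{enumerate}
\end{observation}

\begin{proof}
(1)\quad The convergence follows from almost disjointness. For the same
reason only finitely many $d_m$ take the value $1$ at two given coordinates.
So all the accumulation points of $\Psi$ belong to
$\{e_\alpha:\alpha<\gc\}\cup\{0\}$, and in this set every $e_\alpha$ is
isolated.
\smallskip

\noindent(2)\quad The map $(r,d)\mapsto r\cdot d$ and the addition are
continuous, and the pairs $(q,d_m)$ with $q\in Q$ are dense in
$R\times\Psi$.
\smallskip

\noindent(3)\quad For $\beta<\gc$, the set $\{\alpha\leq\gc:\beta<\alpha\}$
is clopen in $\gc+1$. So each coordinate of the map is continuous.
\end{proof}

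\begin{lemma}
\label{reach}
Assume that
\begin{enumerate}
\item[(i)] $C_0\subseteq C_1\subseteq\ldots$ are compact subsets of
  $R^{\gc}$ and $X=\varinjlim C_n$,
\item[(ii)] $0\in C_0$, and $C_n+E\subseteq C_{n+1}$ for all $n$.
\end{enumerate}
Then $D\subseteq X$, and the closure $H$ of $D$ in $X$ satisfies:
\begin{enumerate}
\item[(a)] $H+E\subseteq H$,
\item[(b)] if $x\in R^{\gc}$ and $x^{[\alpha]}\in C_0$ for all
  $\alpha\leq\gc$, then $x^{[\alpha]}\in H$ for all $\alpha\leq\gc$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (ii) we have $E_n\subseteq C_n$. So $D\subseteq X$, and $E_n$ has the same
topology in $X$ as in $R^{\gc}$. Hence, by \ref{psi}(2), $H$ is the closure in
$X$ of the set $E_*=\bigcup_nE_n$.
\smallskip

\noindent(a)\quad Let $e\in E$. Translation by $e$ maps $C_n$ continuously
into $C_{n+1}$, so it is a continuous map from $X$ to $X$. It maps $E_*$ into
$E_*$, and therefore it maps $H$ into $H$.
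\smallskip

\noindent(b)\quad We use induction on $\alpha$. First, $x^{[0]}=0\in D$. At a
successor step,
\[x^{[\alpha+1]}=x^{[\alpha]}+x(\alpha)\cdot e_\alpha\in H+E\subseteq H,\]
since $e_\alpha\in\Psi$. For a limit $\delta\leq\gc$, the sequence $\langle
x^{[\alpha]}:\alpha<\delta\rangle$ converges to $x^{[\delta]}$ in $R^{\gc}$,
by \ref{psi}(3). The sequence and its limit lie in $C_0$, so it converges in
$X$ too. As $H$ is closed, $x^{[\delta]}\in H$.
\end{proof}

\begin{theorem}
\label{criterion}
For a nonempty compact space $K$ the following are equivalent:
\begin{enumerate}
\item[$(\alpha)$] $K$ embeds into a regular SP space,
\item[$(\beta)$] $K$ is pseudoradial and its weight is at most $\gc$,
\item[$(\gamma)$] $K$ embeds into a normal $\sigma$--compact SP space $X$.
\end{enumerate}
In $(\gamma)$ we may require either one of the following:
\begin{enumerate}
\item[(A)] $X$ has a countable dense set of isolated points,
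\item[(B)] $X$ is an abelian topological group, provided that all finite
  powers of $K$ are pseudoradial.
\end{enumerate}
In both cases $X$ can be taken zero--dimensional if $K$ is.
\end{theorem}

\begin{proof}
Clearly $(\gamma)$ implies $(\alpha)$. A regular separable space has weight
at most $\gc$, and its compact subspaces are closed, so $(\alpha)$ implies
$(\beta)$ by \ref{easy}(1).

Assume $(\beta)$. Let $R=\bbZ/2\bbZ$ if $K$ is zero--dimensional, and let
$R=\bbR/\bbZ$ otherwise. By the bound on the weight we may assume that
$K\subseteq R^{\gc}$. Put
\[P=\{x^{[\alpha]}:x\in K,\ \alpha\leq\gc\},\qquad C_n=P+E_n,\qquad
X=\varinjlim C_n.\]
Note that $K\cup\{0\}\subseteq P$, and that $P$ is a continuous image of
$K\times(\gc+1)$ by \ref{psi}(3).

\begin{enumerate}
\item[$(\circledast)_1$] $X$ is normal, $\sigma$--compact and pseudoradial,
  and $K$ is a subspace of $X$.
\end{enumerate}
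[Why? The set $C_n$ is a continuous image of
\[K\times(\gc+1)\times(R\times\Psi)^n.\]
The spaces $\gc+1$ and $\Psi$ are compact scattered, and $R$ is compact
metrizable. So this product is pseudoradial by repeated use of Lemma
\ref{product}, and $C_n$ is pseudoradial by \ref{easy}(3). Now apply Lemma
\ref{komega}, and recall that $K\subseteq C_0$.]

\begin{enumerate}
\item[$(\circledast)_2$] $D$ is dense in $X$.
\end{enumerate}
[Why? The assumptions of Lemma \ref{reach} hold. Its clause (b) gives
$P\subseteq H$, and then its clause (a) gives $P+E_n\subseteq H$ for every
$n$.]
\medskip

This proves $(\gamma)$. For (A), write $D=\{x_k:k<\omega\}$, consider the
compact sets
\[C'_n=\big(C_n\times\{\omega\}\big)\cup\big(\{x_0,\ldots,x_n\}\times
(\omega+1)\big)\subseteq R^{\gc}\times(\omega+1),\]
and let $X'=\varinjlim C'_n$.

\begin{enumerate}
\item[$(\circledast)_3$] $X'$ satisfies $(\gamma)$ and (A).
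\end{enumerate}
[Why? Each $C'_n$ is pseudoradial by \ref{easy}(2), so Lemma \ref{komega}
applies, and $K\times\{\omega\}\subseteq C'_0$. A point of $D\times\omega$ is
isolated in every $C'_n$ containing it, hence in $X'$. The closure of
$D\times\omega$ includes $D\times\{\omega\}$. The map $x\mapsto(x,\omega)$
from $X$ to $X'$ is continuous, so by $(\circledast)_2$ this closure includes
$X\times\{\omega\}$. Thus it is all of $X'$.]
\medskip

For (B), suppose that all finite powers of $K$ are pseudoradial. Put
\[C''_0=P-P+E,\qquad C''_{n+1}=C''_n+C''_0,\qquad X''=\varinjlim C''_n.\]

\begin{enumerate}
\item[$(\circledast)_4$] $X''$ satisfies $(\gamma)$ and (B).
\end{enumerate}
[Why? The set $C''_n$ is a continuous image of
\[K^{2n+2}\times(\gc+1)^{2n+2}\times(R\times\Psi)^{n+1}.\]
So, as in $(\circledast)_1$, the space $X''$ is normal, $\sigma$--compact and
pseudoradial, and it contains $K$. As a set, $X''$ is the subgroup of
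$R^{\gc}$ generated by $P\cup E$. Negation maps $C''_n$ onto itself, and
addition maps $C''_n\times C''_n$ continuously into $C''_{2n+1}$. Hence $X''$
is a topological group, by \ref{komega}(3). In particular the closure $H$ of
the subgroup $D$ in $X''$ is a subgroup. Since $P\cup E\subseteq C''_0$,
Lemma \ref{reach} applies to the sets $C''_n$ and gives $P\cup E\subseteq
H$. So $H=X''$.]
\medskip

Finally, if $R=\bbZ/2\bbZ$ then all the compact sets used above are
zero--dimensional, and so are $X$, $X'$ and $X''$, by \ref{komega}(1).
\end{proof}

\section{Cuts and towers}

\begin{proposition}
\label{cuts}
Let $\kappa$ be the least cardinal with $2^\kappa>\gc$. There is a compact
zero--dimensional linearly ordered space of weight at most $\gc$ and of
cardinality at least $2^\kappa$. All its finite powers are pseudoradial.
\end{proposition}

\begin{proof}
For a linear order $L$, let $\Cut(L)$ be the set of all its cuts, that is,
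initial segments. Viewed as a set of characteristic functions, it is closed
in $\{0,1\}^L$. It is linearly ordered by inclusion. The subbasic sets
$\{I:\ell\in I\}$ and $\{I:\ell\notin I\}$ are open rays of this order, and
each open ray is a union of such sets. Thus $\Cut(L)$ is a compact
zero--dimensional linearly ordered space, of weight at most $|L|+\aleph_0$.
Its finite powers are pseudoradial by Lemma \ref{product}, applied
repeatedly, starting from a one-point space $Y$.

The choice of $L$ is classical (cf.\ Sierpi\'nski \cite{Si}). Order
$\{0,1\}^\kappa$ lexicographically, and let $L$ consist of the functions
which are eventually $0$. Since $\kappa\leq\gc$ and $2^\lambda\leq\gc$ for
$\lambda<\kappa$, we have $|L|\leq\gc$. Suppose that $x<y$ in
$\{0,1\}^\kappa$, with the first difference at $\xi$. Let $\ell\in L$ be
$y\rest(\xi+1)$ followed by zeros. Then $x<\ell\leq y$. So the map
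$x\mapsto\{\ell\in L:\ell\leq x\}$ is one-to-one, and
$|\Cut(L)|\geq2^\kappa$.
\end{proof}

If regularity is not required, then the blocks reach the whole Cantor cube.

\begin{proposition}
\label{hausdorff}
There is a Hausdorff SP space of cardinality $2^{\gc}$.
\end{proposition}

\begin{proof}
Let $R=\bbZ/2\bbZ$. The radially closed subsets of $R^{\gc}$ are preserved by
arbitrary intersections. They are preserved by finite unions too, as one sees
by passing to a cofinal subsequence. So they are the closed sets of a topology
$\tau$, which refines the product topology and hence is Hausdorff.

A sequence which converges to $x$ in the product topology cannot have
cofinally many terms in a $\tau$--closed set omitting $x$. Thus it converges
to $x$ in $\tau$. Consequently a set which is radially closed for $\tau$ is
radially closed for the product topology, that is, $\tau$--closed. So $\tau$
is pseudoradial.

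Let $H$ be the $\tau$--closure of $D$. We show that every $x\in R^{\gc}$ is in
$H$, by the usual induction on the size $\lambda$ of the support $u$ of $x$.
Suppose first that $u$ is finite, and let $m(\alpha,j)$ be the $j$-th element
of $a_\alpha$. By \ref{psi}(1), the points $\sum_{\alpha\in u}1\cdot
d_{m(\alpha,j)}\in D$ converge to $x$ as $j\to\infty$. If
$u=\{\alpha_i:i<\lambda\}$ is infinite, then $x$ is the limit of the points
with supports $\{\alpha_i:i<\xi\}$, for $\xi<\lambda$. These are in $H$ by the
inductive hypothesis.
\end{proof}

In the opposite direction one may ask for a compact space. Dow and Juh\'asz
\cite{DJ} obtain a compact SP space with more than $\gc$ points from CH. By the
next theorem, $2^{\gt}>\gc$ is enough. This inequality follows from {\bf MA},
and also from $2^{\aleph_0}<2^{\aleph_1}$. The treatment of the limit levels
comes from the base tree construction of Balcar, Pelant and Simon \cite{BPS}.

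\begin{theorem}
\label{compact}
There is a compact SP space of cardinality at least $2^{\gt}$.
\end{theorem}

\begin{proof}
Let $T=\bigcup_{\alpha<\gt}\{0,1\}^\alpha$. We choose infinite sets
$b_s\subseteq\omega$ for $s\in T$, by induction on the length of $s$, so that
\begin{enumerate}
\item[(a)] $b_\emptyset=\omega$, and $b_s$ is the disjoint union of
  $b_{s^\frown0}$ and $b_{s^\frown1}$,
\item[(b)] if $s$ has limit length $\delta$, then $b_s$ is a
  pseudo--intersection of $\{b_{s\rest\alpha}:\alpha<\delta\}$.
\end{enumerate}
For a limit $\delta<\gt$, call $a\subseteq\omega$ {\em wide at $\delta$\/} if
for at least $\gc$ many $s\in\{0,1\}^\delta$ all the sets $a\cap
b_{s\rest\alpha}$ (for $\alpha<\delta$) are infinite. We also require:
\begin{enumerate}
\item[(c)] if $a$ is wide at $\delta$, then for some $s\in\{0,1\}^\delta$ the
  set $a\setminus b_s$ includes a pseudo--intersection of
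  $\{b_{s\rest\alpha}:\alpha<\delta\}$.
\end{enumerate}
Only the limit levels $\delta$ need an argument. At most $\gc$ sets $a$ are
wide at $\delta$, so we can assign to them pairwise distinct
$s_a\in\{0,1\}^\delta$ such that all the sets $a\cap b_{s_a\rest\alpha}$ are
infinite. As $\delta<\gt$, these sets have a pseudo--intersection included in
$a$. Divide it into two infinite parts and let $b_{s_a}$ be one of them; the
other one witnesses (c). For the remaining $s\in\{0,1\}^\delta$ take any $b_s$
as in (b).

Note that $b_t\subseteq^*b_s$ if $t$ extends $s$, and that $b_s\cap b_t$ is
finite if $s,t$ are incomparable. Let $K$ be the Stone space of the algebra
generated by the sets $b_s$ and the finite subsets of $\omega$. We identify
$\omega$ with the dense open set of principal ultrafilters. For each
$x\in\{0,1\}^{\gt}$, some point of $K\setminus\omega$ contains all the sets
$b_{x\rest\alpha}$, and different $x$ give different points. So $K$ is
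separable and $|K|\geq2^{\gt}$.

\begin{claim}
\label{cl1}
$K\setminus\omega$ is pseudoradial.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $u\in K\setminus\omega$. The set $\{s:b_s\in u\}$ is a nonempty chain,
closed under initial segments, and by (a) it has no last element. So it equals
$\{x\rest\alpha:\alpha<\delta\}$ for some limit $\delta\leq\gt$ and some
$x\in\{0,1\}^\delta$. For $\alpha<\delta$ put
$c_\alpha=b_{x\rest\alpha}\setminus b_x$, where $b_x=\emptyset$ if
$\delta=\gt$. These sets belong to $u$ and are $\subseteq^*$--decreasing. If
$s\in T$ is a proper initial segment of $x$, then $c_\alpha\subseteq^*b_s$ for
large $\alpha$. For any other $s\in T$, the set $c_\alpha\cap b_s$ is finite
for large $\alpha$. Hence the sets $c_\alpha$ determine a decreasing well
ordered neighbourhood base of $u$ in $K\setminus\omega$. So if $u$ is in the
closure of $A\subseteq K\setminus\omega$, then a sequence from $A$ converges
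to $u$.
\end{proof}

\begin{claim}
\label{cl2}
Every infinite $a\subseteq\omega$ has an infinite subset which converges to a
point of $K\setminus\omega$.
\end{claim}

\begin{proof}[Proof of the Claim]
For an infinite $c\subseteq\omega$ let $W(c)=\{s\in T:c\cap b_s\mbox{ is
infinite}\}$. Call $c$ {\em unsplit\/} if $c\subseteq^*b_s$ for all $s\in
W(c)$. An unsplit set converges to a point of $K\setminus\omega$. If $W(c)$ is
a chain, then $c$ has an unsplit subset: either $c$ itself, or else
$c\setminus b_s$ for the shortest $s\in W(c)$ for which this difference is
infinite.

Suppose that $a$ has no unsplit subset. Then $W(a\cap b_s)$ is not a chain for
any $s\in W(a)$, so each $s\in W(a)$ has two incomparable extensions in
$W(a)$. Choose $s_\rho\in W(a)$, for finite binary sequences $\rho$, so that
$s_{\rho^\frown0}$ and $s_{\rho^\frown1}$ are incomparable extensions of
$s_\rho$. The unions $\bigcup_ns_{y\rest n}$, for $y\in\{0,1\}^\omega$, are
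pairwise distinct. Their lengths are limit ordinals below $\gt$ which lie in
the closure of one countable set of ordinals, so only countably many lengths
occur. Since $\cf(\gc)>\omega$, one length $\delta$ occurs $\gc$ times. Thus
$a$ is wide at $\delta$. But the pseudo--intersection given by (c) is an
unsplit subset of $a$, a contradiction.
\end{proof}

Now suppose that $A\subseteq K$ is radially closed and
$u\in\overline{A}\setminus A$. By \ref{cl1} the set $A\setminus\omega$ is
closed, so it misses a clopen neighbourhood $V$ of $u$. Then $A\cap V$ is an
infinite subset of $\omega$. By \ref{cl2}, a sequence from it converges to a
point of $V\setminus\omega$. This point must be in $A$, a contradiction.
\end{proof}

\begin{remark}
Two theorems of \cite{DJ} limit what can be added to the corollary below in
ZFC.
\begin{enumerate}
\item If $\lambda>\aleph_1$ is regular and $\lambda$ Cohen reals are added to
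  a model of GCH, then each pseudocompact regular SP space with a countable
  dense set of isolated points has at most $\gc$ points. So in \ref{main}(2),
  ``$\sigma$--compact'' cannot be replaced by ``compact'' or by
  ``pseudocompact''.
\item If $\lambda$ is measurable and $\lambda$ Cohen reals are added, then
  each countably tight regular SP space has at most $\gc$ points. So, if a
  measurable cardinal is consistent, the examples cannot be required to be
  countably tight.
\end{enumerate}
\end{remark}

\begin{corollary}
\label{main}
In ZFC there exist
\begin{enumerate}
\item a zero--dimensional $\sigma$--compact SP topological group, and
\item a zero--dimensional $\sigma$--compact SP space with a countable dense
  set of isolated points,
\end{enumerate}
each of cardinality greater than $\gc$. If $2^{<\gc}=\gc$, then both can be
taken of cardinality $2^{\gc}$.
\end{corollary}

\begin{proof}
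Apply clauses (B) and (A) of Theorem \ref{criterion} to the space of cuts from
Proposition \ref{cuts}. The resulting spaces have at least $2^\kappa>\gc$
points and, being separable, at most $2^{\gc}$. If $2^{<\gc}=\gc$, then
$\kappa=\gc$.
\end{proof}

\end{document}
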